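\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{opr}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{gypo}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prb}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\tr}{tr}

\title{The largest almost-equidistant diameter sets in $\R^d$\\ have $2d-\Theta(d^{3/4})$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set of diameter $1$ in $\R^d$ in which every three points include two at distance $1$. We prove that the maximum size of such a set is $2d-\Theta(d^{3/4})$. The known bounds were $\lfloor 3(d+1)/2\rfloor$ and $2d+4$, and A.~Polyanskii conjectured that the first one is the truth. The main part of the paper is the upper bound $2d-cd^{3/4}$. We show that a larger set would consist almost entirely of pairs of very close points, and then bound the number of such pairs by means of the following inequality: if no three of $t$ unit vectors form pairwise acute angles, then the cube of their Gram matrix has trace at most $16t$.
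\end{abstract}

\vskip+0.2cm
\noindent\textbf{Keywords:} almost-equidistant set, diameter graph, almost orthogonal vectors.

\section{Introduction}

P.~Erd\H os asked how many unit vectors one can choose in $\R^d$ so that every three of them include an orthogonal pair. Two orthonormal bases give $2d$ vectors, and M.~Rosenfeld \cite{Ros} proved that one cannot do better. After rescaling, this becomes a question about distances on the sphere of radius $1/\sqrt2$, which leads to the following notion. A set in $\R^d$ is \textit{almost-equidistant} if among any three of its points some two are at distance $1$.

K.~Bezdek and Z.~L\'angi \cite{BL1} extended Rosenfeld's argument to all spheres of radius at most $1/\sqrt2$, where the bound is $2d+2$. For arbitrary almost-equidistant sets M.~Balko, A.~P\'or, M.~Scheucher, K.~Swanepoel and P.~Valtr \cite{BPSSV} obtained the bound $O(d^{3/2})$. It was lowered to $O(d^{13/9})$ by A.~Polyanskii \cite{P1} and to $O(d^{4/3})$ by A.~Kupavskii, N.~Mustafa and K.~Swanepoel \cite{KMS}.

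Our subject is the case in which the repeated distance is the largest one. An \textit{almost-equidistant diameter set} is an almost-equidistant set of diameter $1$. Equivalently, it is the vertex set of a diameter graph with no three independent vertices. These sets appear in \cite{P1,P2}, and in \cite{BL2} under the name of $3$-diametral sets. Let $M(d)$ be the maximum size of an almost-equidistant diameter set in $\R^d$. The problem of finding $M(d)$ was posed in \cite{P1}. Using the Perron--Frobenius theorem, Polyanskii proved the following.

\begin{thm}[Section 4 of \cite{P2}]\label{thP}
We have $M(d)\le 2d+4$.
\end{thm}

In the other direction, Kupavskii and Polyanskii \cite{KP} placed two unit simplices with $d+1$ and $\lfloor (d+1)/2\rfloor$ vertices in $\R^d$ so that they have no common vertex and their union has diameter $1$. This example was believed to be optimal.

\begin{gypo}[Polyanskii, Section 7.1 of \cite{P2}]\label{conj}
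We have $M(d)\le\lfloor 3(d+1)/2\rfloor$.
\end{gypo}

Section \ref{sec2} states our results. Section \ref{sec3} contains the linear algebra that we need and the construction. The upper bound is proved in Section \ref{sec4}.

\section{New results and discussion}\label{sec2}

We find the order of magnitude of the difference $2d-M(d)$.

\begin{thm}\label{thmain}
There is a constant $c>0$ such that for all sufficiently large $d$\\
1. $M(d)\le 2d-cd^{3/4}$,\\
2. $M(d)\ge 2d-58d^{3/4}$.
\end{thm}

In particular, Conjecture \ref{conj} is false. The second part is derived from the following family of examples, which comes from the distance-regular graphs of D.~de~Caen, R.~Mathon and G.~E.~Moorhouse \cite{CMM}.

\begin{prop}\label{prex}
Let $q=2^h$ with $h$ odd, and put $r(q)=q^2+q+q(q-1)/\sqrt{2q}$. The sphere of radius $1/\sqrt2$ in $\R^{r(q)}$ contains an almost-equidistant diameter set of $2q^2$ points that determines only two distances.
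\end{prop}

For instance, $q=32$ gives $2048$ points in $\R^{1180}$, where Conjecture \ref{conj} allows $1771$. All our examples lie on the sphere of radius $1/\sqrt2$. Hence Theorem \ref{thmain} also applies to the question of Erd\H os: if the vectors are distinct and no two of them form an obtuse angle, then the answer $2d$ drops to $2d-\Theta(d^{3/4})$.\\

\textbf{Remark.} It is essential that the points are distinct. Taking every vertex of a unit simplex twice, we get a multiset of $2d+2$ points with all the required properties. We assume no lower bound on the distances, so the proof has to deal with sets that are arbitrarily close to such multisets.\\

The tool for this is the following one-sided version of Rosenfeld's trace argument.

\begin{lem}\label{lemkey}
Let $v_1,\ldots,v_t$ be unit vectors in a Euclidean space, no three of which have all three pairwise scalar products positive. Then their Gram matrix $\Gamma$ satisfies $\tr\Gamma^3\le16t$.
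\end{lem}

Thus $\Gamma$ has norm $O(t^{1/3})$. When every three of the vectors include an orthogonal pair, an estimate of this order goes back to S.~Konyagin \cite{Kon}; see also N.~Alon \cite{Alon}.

We do not determine the constant in front of $d^{3/4}$. Proposition \ref{prex} shows that $2d-M(d)\le(\sqrt2+o(1))d^{3/4}$ for infinitely many $d$.

\begin{prb}
Does the ratio $(2d-M(d))/d^{3/4}$ have a limit? If so, is it equal to $\sqrt2$?
\end{prb}

Our upper bound uses the diameter condition throughout. It says nothing about the conjecture from \cite{P1} that every almost-equidistant set in $\R^d$ has $O(d)$ points.

\section{Preliminaries}\label{sec3}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms of a matrix, and $\one$ for the all-ones vector. Let $X\subset\R^d$ be an almost-equidistant diameter set of $n$ points.

\begin{opr}
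\emph{Two distinct points of $X$ are \textit{neighbors} if the distance between them is less than $1$. They are \textit{twins} if this distance is less than $1/10$. The \textit{direction} of an ordered pair of twins $(x,\bar x)$ is the unit vector $(x-\bar x)/|x-\bar x|$.}
\end{opr}

No three points are pairwise neighbors. Therefore the neighbors of any point are pairwise at distance $1$, and there are at most $d+1$ of them. In particular, each point has at most one twin, so different pairs of twins are disjoint.

Define two matrices indexed by $X$:
$$G_{xy}=1-|x-y|^2,\qquad A=G-I.$$
The matrix $A$ has nonnegative entries, and $A_{xy}>0$ exactly when $x$ and $y$ are neighbors. Hence $\tr A=\tr A^3=0$. Denote by $s_x=\sum_yA_{xy}$ the row sums of $A$.

Put the origin at the centroid of $X$, and let $Y$ be the $n\times d$ matrix with rows $\sqrt2\,x$, $x\in X$. Then $Y^T\one=0$ and $G=YY^T+u\one^T+\one u^T$, where $u_x=1/2-|x|^2$. It follows that
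\begin{equation}\label{eqpsd}
\beta^TG\beta=|Y^T\beta|^2\qquad\text{for every }\beta\perp\one .
\end{equation}
Let $\mu_1,\ldots,\mu_d\ge0$ be the eigenvalues of the $d\times d$ matrix $Y^TY$, and let $\rho$ be the largest of them. Finally, put
$$e=\one/\sqrt n,\qquad \gamma=e^TGe,\qquad b=Ge-\gamma e,\qquad \sigma=|b|,\qquad K=YY^T.$$
We have $b\perp e$, $Ke=0$ and
\begin{equation}\label{eqblock}
G=\gamma\,ee^T+eb^T+be^T+K .
\end{equation}
The numbers $\gamma-1$ and $\sigma^2$ are the mean and the variance of the row sums $s_x$. In particular, $\gamma\ge1$.

The next identity is an exact form of the trace computation used in \cite{Ros,BL1,P2}.

\begin{lem}\label{lemid}
Let $\varphi(\mu)=(\mu-2)^2(\mu+1)$. Then
$$\varphi(\gamma)+\sum_{i=1}^d\varphi(\mu_i)+3(\gamma-2)\sigma^2+3\,b^TKb=4d+4-2n .$$
\end{lem}

\begin{proof}
Since $\varphi(G)=A^3-3A+2I$, we have $\tr\varphi(G)=2n$. By (\ref{eqblock}),
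$$\tr G^2=\gamma^2+2\sigma^2+\sum_i\mu_i^2,\qquad
\tr G^3=\gamma^3+3\gamma\sigma^2+3\,b^TKb+\sum_i\mu_i^3 .$$
As $\varphi(\mu)=\mu^3-3\mu^2+4$, the left-hand side of the identity equals $\tr\varphi(G)-4n+4(d+1)$.
\end{proof}

We now turn to the construction. The graph is the one from \cite{CMM}. We verify the properties that we use, since this takes only a few lines.

\begin{proof}[Proof of Proposition \ref{prex}]
For $p=(a,i)$ and $w=(b,j)$ in $\F_q\times\F_2$ put
$$f(p,w)=a^2b+ab^2+(i+j)(a^3+b^3).$$
Consider the graph on the $2q^2$ pairs $(p,\alpha)$ with $p\in\F_q\times\F_2$ and $\alpha\in\F_q$, in which $(p,\alpha)$ and $(p',\alpha')$ are adjacent if $p\ne p'$ and $\alpha+\alpha'=f(p,p')$. The $q$ vertices with a given $p$ form a \textit{fiber}, and any two fibers are joined by a perfect matching.

Fix distinct $p=(a,i)$ and $p'=(c,k)$. We claim that the function
\begin{align*}
H(w)&=f(p,w)+f(w,p')+f(p,p')\\
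&=(a+b)(b+c)(a+c)+(j+k)a^3+(i+k)b^3+(i+j)c^3
\end{align*}
of $w=(b,j)$ takes every value in $\F_q$ exactly twice. If $i\ne k$, then for each $j$ it differs from $(a+b+c)^3$ by a constant, and cubing is a bijection of $\F_q$ because $h$ is odd. If $i=k$, then $a\ne c$. Substituting $b=a+(a+c)t$ and putting $t_0=a/(a+c)$, we get
$$H(w)=(a+c)^3\bigl(t^2+t+(i+j)(t_0^2+t_0+1)\bigr).$$
The expression $t^2+t$ runs twice over the elements of absolute trace $0$, while $t_0^2+t_0+1$ has trace $1$. This proves the claim.

The common neighbors of $(p,\alpha)$ and $(p',\alpha')$ in the graph correspond to the solutions $w\notin\{p,p'\}$ of the equation $H(w)=\alpha+\alpha'+f(p,p')$. Since $H(p)=H(p')=0$, there are none if the two vertices are adjacent, and there are two otherwise. So the graph is triangle-free, and its adjacency matrix $B$ satisfies
$$B^2=(2q-1)I+2(\one\one^T-B-D),$$
where $D$ is the block-diagonal matrix with an all-ones block on each fiber.

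On the vectors that are constant on each fiber, $B$ has eigenvalues $2q-1$ and $-1$, and its trace there is $0$. The orthogonal complement has dimension $2q(q-1)$. On it $B^2+2B=(2q-1)I$, so the eigenvalues are $-1\pm s$ with $s=\sqrt{2q}$. The trace on the complement is also $0$, which shows that $-1-s$ has multiplicity $q(q-1)(1-1/s)$. Consequently, $\frac12\bigl(I+B/(s+1)\bigr)$ is positive semidefinite of rank $r(q)$. It is the Gram matrix of $2q^2$ points on the sphere of radius $1/\sqrt2$ in $\R^{r(q)}$. The squared distance between two of them is $s/(s+1)$ if the vertices are adjacent, and $1$ otherwise.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{thmain}]
We have $r(2)=7$ and $r(4q)\le16r(q)$. So the greedy algorithm gives a representation $d=c_0+\sum_q c_q\,r(q)$, where $q$ runs over the numbers $2,8,32,\ldots$ with $q^2\le d$, and the integer coefficients satisfy $0\le c_0\le6$, $0\le c_q\le15$. Split $\R^d$ accordingly into orthogonal subspaces. Put the set from Proposition \ref{prex} in each subspace of dimension $r(q)$, and one point of norm $1/\sqrt2$ on each of the remaining $c_0$ lines. Points from different subspaces are at distance $1$, so the union is an almost-equidistant diameter set. Since $2r(q)-2q^2\le3q^{3/2}$, its size is at least
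$$2d-6-45\sum_q q^{3/2}\ge 2d-6-45\cdot\tfrac87\,d^{3/4}\ge 2d-58d^{3/4}.\qedhere$$
\end{proof}

\section{Proof}\label{sec4}

\subsection{Reduction to an auxiliary theorem}\label{sec41}

It remains to prove part 1 of Theorem \ref{thmain}. We need to know that the directions of twins cannot gather near a subspace of small dimension.

\begin{thm}\label{thaux}
Let $X$ be an almost-equidistant diameter set, and let $\tau,\theta>0$.\\
1. If $\Pi$ is an orthogonal projection of rank $j$, then at most $9j^{4/3}\tau^{-5/2}$ pairs of twins have a direction $\delta$ with $|\Pi\delta|^2\ge\tau$.\\
2. If $w$ is a unit vector, then at most $9\theta^{-4}$ pairs of twins have a direction $\delta$ with $|\ip\delta w|\ge\theta$.
\end{thm}

Here and below pairs are counted as unordered. Theorem \ref{thaux} is proved in Section \ref{sec45}.

Suppose that part 1 of Theorem \ref{thmain} is false. Then along some sequence $d\to\infty$ there are almost-equidistant diameter sets $X\subset\R^d$ with $n\ge2d-o(d^{3/4})$ points. All asymptotic notation refers to this sequence. Removing points if necessary, we assume that $n\le2d$.

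We may also assume that each set in the sequence satisfies
\begin{equation}\label{eqalt}
\gamma\ge3\qquad\text{or}\qquad\sigma^2=O(\sqrt n).
\end{equation}
Indeed, if $\gamma<3$, then $\sum_x s_x<2n$, and we remove the at most $2\sqrt n$ points with $s_x>\sqrt n$. The row sums do not increase, so in the remaining set $\sum_x s_x^2\le2n^{3/2}$, which gives the second alternative. The size of the set is still $2d-o(d^{3/4})$.

In both cases of (\ref{eqalt}) we have $3(\gamma-2)\sigma^2\ge\gamma\sigma^2-O(\sqrt n)$. Thus Lemma \ref{lemid} yields
\begin{equation}\label{eqsmall}
\varphi(\gamma)+\sum_{i=1}^d\varphi(\mu_i)+\gamma\sigma^2+b^TKb=o(n^{3/4}),
\end{equation}
and all the terms on the left are nonnegative. In particular,
\begin{equation}\label{eqgr}
\gamma=o(n^{1/4}),\qquad \rho=o(n^{1/4}),\qquad \gamma^2\sigma^2=o(n).
\end{equation}
Fix a sequence $\omega\to\infty$ that grows so slowly that
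\begin{equation}\label{eqom}
\omega^2\gamma^2\sigma^2=o(n),\qquad \omega^4\gamma\rho=o(\sqrt n).
\end{equation}
Call a point $x$ \textit{heavy} if $s_x>\omega\gamma$. There are at most $n/\omega=o(n)$ heavy points.

We prove two lemmas about such a sequence of sets.

\begin{lem}\label{lemtw}
All but $o(n)$ points of $X$ have a twin.
\end{lem}

\begin{lem}\label{lemvar}
At least $(1/12-o(1))n$ pairs of twins have a direction $\delta$ with $|Y\delta|^2\le5/4$.
\end{lem}

These statements contradict each other. Let $\Pi$ be the projection onto the span of the eigenvectors of $Y^TY$ with $\mu_i\le3/2$. Since $\varphi\ge5/8$ on $[0,3/2]$, the rank of $\Pi$ is $o(n^{3/4})$ by (\ref{eqsmall}). Each direction from Lemma \ref{lemvar} satisfies $\frac32(1-|\Pi\delta|^2)\le\frac54$, that is, $|\Pi\delta|^2\ge1/6$. By part 1 of Theorem \ref{thaux}, only $o(n)$ pairs of twins have this property. This proves part 1 of Theorem \ref{thmain}.

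\subsection{Sketch of the proofs of Lemmas \ref{lemtw} and \ref{lemvar}}

By (\ref{eqsmall}), almost all eigenvalues of $A$ are close to $1$ or $-1$, so $A$ is nearly orthogonal. An orthogonal matrix with nonnegative entries is a permutation matrix. Lemma \ref{lemtw} is an approximate version of this fact.

For Lemma \ref{lemvar}, consider the hyperplane that bisects a pair of twins $x,\bar x$. Any other point of $X$ on the side of $x$ is a neighbor of $x$, and similarly for $\bar x$. So on each side the other points form a unit simplex. If $G$ were positive semidefinite, this and the Cauchy--Schwarz inequality would show that $|Y\delta|^2$ is at most about $1$, whereas in a typical direction it is about $2$. However, $G$ may have one negative eigenvalue. We therefore correct our test vector by a multiple of a suitably chosen probability vector, and estimate the error with part 2 of Theorem \ref{thaux}.

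\subsection{Proof of Lemma \ref{lemtw}}

Since $A^2-I=G^2-2G$, formula (\ref{eqblock}) gives
\begin{equation}\label{eqsq}
A^2=I+\sigma^2ee^T+bb^T+E,
\end{equation}
where
$$E=\gamma(\gamma-2)ee^T+(\gamma-2)(eb^T+be^T)+(eb^TK+Kbe^T)+(K^2-2K).$$
Note that $|\gamma-2|\le\gamma$. The squared Frobenius norms of the four summands are at most
$$\gamma^4,\qquad 2\gamma^2\sigma^2,\qquad 2\rho\,b^TKb,\qquad \sum_i\mu_i^2(\mu_i-2)^2\le\rho\sum_i\varphi(\mu_i).$$
By (\ref{eqsmall}) and (\ref{eqgr}), $\|E\|_F^2=o(n)$.

Let $B$ be obtained from $A$ by replacing the rows and columns of heavy points with zeros, and put $m_z=(B^2)_{zz}$. The diagonal of (\ref{eqsq}) shows that
$$\sum_z|(A^2)_{zz}-1|\le2\sigma^2+\sqrt n\,\|E\|_F=o(n).$$
Hence the sum of $(A^2)_{zz}$ over the heavy points is $o(n)$. Twice this sum bounds $\tr A^2-\tr B^2$. As $m_z\le(A^2)_{zz}$ for all $z$, we conclude that
\begin{equation}\label{eqdiag}
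\sum_z|m_z-1|=o(n).
\end{equation}

Let $P$ be the matrix $B^2$ with its diagonal replaced by zeros. It is symmetric and nonnegative, and its row sums are at most $(\omega\gamma)^2$. So $\|P\|\le\omega^2\gamma^2$. Using $P_{xy}\le(A^2)_{xy}$ and (\ref{eqsq}), we get
$$\|P\|_F^2\le\sum_{x\ne y}P_{xy}(A^2)_{xy}\le2\sigma^2\omega^2\gamma^2+\|P\|_F\|E\|_F .$$
By (\ref{eqom}), it follows that $\|P\|_F^2=o(n)$. On the other hand, put $\alpha_z=\max_xB_{xz}$. Then
$$\|P\|_F^2\ge\sum_z\sum_{x\ne y}B_{xz}^2B_{yz}^2\ge\sum_z m_z(m_z-\alpha_z^2).$$
Every term of the last sum is nonnegative, and it exceeds $0.009$ whenever $m_z\ge0.99$ and $\alpha_z\le0.99$. Together with (\ref{eqdiag}), this shows that $\alpha_z>0.99$ for all but $o(n)$ points $z$. Each such point has a twin.\qed

\subsection{Proof of Lemma \ref{lemvar}}

\textbf{(i) A probability vector.} Among all vectors $\pi\in\R^X$ with $\sum_x\pi_x=1$ and $0\le\pi_x\le1.2/n$, choose one that minimizes $|G\pi|$. Put
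$$g=G\pi,\qquad \bar g=\frac1n\sum_xg_x .$$
The vector $g$ is nonnegative, so
\begin{equation}\label{eqpig}
\ip\pi g\le1.2\,\bar g .
\end{equation}
A point with a twin has $s_x>0.99$. By Lemma \ref{lemtw}, for large $n$
\begin{equation}\label{eqgbar}
n\bar g=1+\sum_x\pi_xs_x\ge1.9 .
\end{equation}

Call a point $y$ \textit{free} if $\pi_y<1.2/n$. At least $n/6$ points are free. If $y$ is free and $\pi_{y'}>0$, then a small mass may be moved from $y'$ to $y$, so the minimality of $\pi$ gives $(Gg)_y\ge(Gg)_{y'}$. Averaging over $y'$ with weights $\pi_{y'}$, we obtain
\begin{equation}\label{eqfree}
(Gg)_y\ge|g|^2\qquad\text{for every free point }y .
\end{equation}

Finally, let $h\in\R^X$ be any vector, and let $t$ be the sum of its coordinates. Then $h-t\pi\perp\one$, and (\ref{eqpsd}) gives
\begin{equation}\label{eqsink}
|Y^T(h-t\pi)|^2=h^TGh-2t\ip gh+t^2\ip\pi g .
\end{equation}

\textbf{(ii) Good pairs.} Put $\zeta=2\omega^2\rho/\sqrt n$. By (\ref{eqom}),
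\begin{equation}\label{eqzeta}
\omega^2\gamma\,\zeta=o(1).
\end{equation}
For a pair of twins $x,\bar x$ with direction $\delta$, put $v=\sqrt2\,Y\delta$. We call the pair \textit{good} if
\begin{itemize}
\item at least one of $x,\bar x$ is free;
\item neither of them is heavy, and $g_x,g_{\bar x}\le\omega\bar g$;
\item $\ip gv^2\le\zeta|g|^2$ and $\ip\pi v^2\le\zeta|\pi|^2$.
\end{itemize}
By Lemma \ref{lemtw}, the first condition holds for at least $(1/12-o(1))n$ pairs. The second one fails for at most $2n/\omega$ pairs. As for the third, for a fixed $h\in\R^X$ we have $\ip hv=\sqrt2\ip{Y^Th}\delta$ and $|Y^Th|^2\le\rho|h|^2$. So part 2 of Theorem \ref{thaux} with $\theta=\omega n^{-1/4}$ shows that $\ip hv^2>\zeta|h|^2$ for at most $9n/\omega^4$ pairs.

Thus there are at least $(1/12-o(1))n$ good pairs. It suffices to prove that, for large $n$, every good pair satisfies $|v|^2\le5/2$. All estimates below are uniform over the good pairs.\\

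\textbf{(iii) A test vector.} Fix a good pair and put $\ell=|x-\bar x|<1/10$. Define $z\in\R^X$ by
$$z_y=(G_{xy}-G_{\bar xy})/\ell ,$$
and let $T=\sum_yz_y$. Order the pair so that $T\ge0$. The difference $z_y-2\ip\delta y$ does not depend on $y$, and $v\perp\one$. Therefore
$$z=v+\frac Tn\one,\qquad |z|^2=|v|^2+\frac{T^2}n .$$
If $z_y>0$, then $y$ is $x$ or a neighbor of $x$. So at least $n-d-2\ge n/3$ coordinates of $v$ are at most $-T/n$. This gives
\begin{equation}\label{eqT}
T^2\le3n|v|^2,\qquad |z|^2\le4|v|^2 .
\end{equation}

For $y\notin\{x,\bar x\}$ put $a_y=A_{xy}/\ell$ and $\bar a_y=A_{\bar xy}/\ell$, and let $a$ and $\bar a$ vanish at $x$ and $\bar x$. Denoting by $\chi_x,\chi_{\bar x}$ the standard basis vectors, we have
$$z=a-\bar a+\ell(\chi_x-\chi_{\bar x}).$$
Since no three points are pairwise neighbors, the nonnegative vectors $a$ and $\bar a$ have disjoint supports, and $a^TAa=\bar a^TA\bar a=0$. Hence $|a|\le|z|$ and
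$$z^TAz=-2a^TA\bar a+2\ell^2|a-\bar a|^2-2\ell^2A_{x\bar x}\le0.02\,|z|^2 .$$

Put $\eta=|\ip gv|$, so that $\ip gz\ge\bar gT-\eta$. We apply (\ref{eqsink}) to $h=z$ and use (\ref{eqpig}):
$$|Y^T(z-T\pi)|^2\le1.02\Bigl(|v|^2+\frac{T^2}n\Bigr)-2T(\bar gT-\eta)+1.2\,\bar gT^2 .$$
By (\ref{eqgbar}), $1.02/n\le0.55\,\bar g$. Therefore
\begin{equation}\label{eqR}
|Y^T(z-T\pi)|^2\le1.02|v|^2+R,\qquad\text{where } R=2T\eta-\bar gT^2/4 .
\end{equation}

\textbf{(iv) The error term.} We claim that
\begin{equation}\label{eqerr}
R\le4\omega^2\gamma\zeta+16|v|^2/\omega .
\end{equation}
If $|g|^2\le\omega^2\gamma\bar g$, then maximizing over $T$ gives $R\le4\eta^2/\bar g\le4\omega^2\gamma\zeta$, as required. So assume that
\begin{equation}\label{eqbig}
|g|^2>\omega^2\gamma\bar g .
\end{equation}

Put $S=\sum_ya_y$ and $U=\ip g{a+\bar a}$. Clearly $T\le S$, so $R\le2S\eta$. Applying (\ref{eqfree}) to the free point of the pair, we get
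$$|g|^2\le g_x+g_{\bar x}+\ell U\le2\omega\bar g+\ell U .$$
By (\ref{eqbig}), for large $n$ this implies $\ell U\ge|g|^2/2$. We also have $\ell S\le s_x\le\omega\gamma$. Hence
\begin{equation}\label{eqS}
S\le\frac{2\omega\gamma\,U}{|g|^2},\qquad\text{and so}\qquad \bar gS\le\frac{2U}\omega .
\end{equation}
There are two possibilities.

1. $U\le\omega\eta$. Then by (\ref{eqS}) we have $R\le2S\eta\le4\omega^2\gamma\eta^2/|g|^2\le4\omega^2\gamma\zeta$.

2. $U>\omega\eta$. Note that $\ell g_x\le\ell\omega\bar g\le\ell|g|^2/\omega\le2\ell^2U/\omega\le U/\omega$. Therefore
$$2\ip ga=U+\ip gz-\ell(g_x-g_{\bar x})\ge U-\eta-\ell g_x\ge(1-2/\omega)U .$$
Now apply (\ref{eqsink}) to $h=a$. Its left-hand side is nonnegative and $a^TGa=|a|^2$. By (\ref{eqpig}) and (\ref{eqS}), for large $n$
$$|a|^2\ge S\bigl(2\ip ga-1.2\,\bar gS\bigr)\ge(1-4.4/\omega)\,SU\ge SU/2 .$$
Using (\ref{eqT}), we conclude that $R\le2SU/\omega\le4|a|^2/\omega\le16|v|^2/\omega$. This proves (\ref{eqerr}).\\

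\textbf{(v) Conclusion.} Since $\ip zv=|v|^2$ and $|\delta|=1$, we have
$$|v|^2-T\ip\pi v=\ip{z-T\pi}v=\sqrt2\,\ip{Y^T(z-T\pi)}\delta\le\sqrt2\,|Y^T(z-T\pi)| .$$
The pair is good and $|\pi|^2\le1.2/n$, so (\ref{eqT}) gives $|T\ip\pi v|\le2\sqrt\zeta\,|v|$. Suppose that $|v|^2>5/2$. Dividing by $|v|$ and using (\ref{eqR}), (\ref{eqerr}) and (\ref{eqzeta}), we obtain
$$|v|\le2\sqrt\zeta+\sqrt{2.04+2R/|v|^2}\le\sqrt{2.04}+o(1).$$
For large $n$ this is a contradiction, and the lemma follows.\qed

\subsection{Proofs of Lemma \ref{lemkey} and Theorem \ref{thaux}}\label{sec45}

\begin{proof}[Proof of Lemma \ref{lemkey}]
Write $\Gamma=I+P-Q$, where $P$ and $Q$ are the entrywise positive and negative parts of $\Gamma-I$. By assumption, $\tr P^3=0$.

Fix $i$, and put $S=\sum_jP_{ij}^2$ and $w=\sum_jP_{ij}v_j$. The vectors $v_j$ with $P_{ij}>0$ have pairwise nonpositive scalar products, so $|w|^2\le S$. Thus $S=\ip w{v_i}\le\sqrt S$, that is, $S\le1$. Summing over $i$, we get $\tr P^2\le t$ and
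$$\tr(I+P)^3=t+3\tr P^2\le4t .$$
On the other hand, $I+P=\Gamma+Q$ and
$$\tr(\Gamma+Q)^3=\tr Q^3+3\tr\Bigl(\Gamma\bigl(Q+\tfrac12\Gamma\bigr)^2\Bigr)+\tfrac14\tr\Gamma^3 .$$
The first summand is nonnegative because $Q$ has nonnegative entries. The second is nonnegative because it involves the trace of a product of two positive semidefinite matrices. Hence $\tr\Gamma^3\le16t$.
\end{proof}

We call a family of unit vectors \textit{admissible} if it satisfies the assumption of Lemma \ref{lemkey}. The operator $V=\sum_iv_iv_i^T$ has the same nonzero eigenvalues as $\Gamma$. This has two consequences for an admissible family of size $t$. First,
\begin{equation}\label{eqa}
\sum_i\ip{v_i}w^2\le(16t)^{1/3}\qquad\text{for every unit vector }w .
\end{equation}
Second, let $\Pi$ be an orthogonal projection of rank $j$. Then $\tr(\Pi V)$ is at most the sum of the $j$ largest eigenvalues of $V$, which is at most $j^{2/3}(16t)^{1/3}$ by H\"older's inequality. Therefore
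\begin{equation}\label{eqb}
\text{if }|\Pi v_i|^2\ge\tau\text{ for all }i,\text{ then }t\le4j\tau^{-3/2}.
\end{equation}

Admissible families arise from twins in the following way.

\begin{obs}\label{obs}
Order every pair of twins in $X$ arbitrarily, and let $\delta$ be the direction of one of the pairs. Then the directions $\delta'$ of the other pairs that satisfy $\ip\delta{\delta'}>0$ can be split into two admissible families.
\end{obs}

\begin{proof}
For two different pairs of twins $(x,\bar x)$ and $(y,\bar y)$ we have
$$2\ip{x-\bar x}{y-\bar y}=A_{xy}+A_{\bar x\bar y}-A_{x\bar y}-A_{\bar xy}.$$
So if their directions have a positive scalar product, then $x,y$ are neighbors or $\bar x,\bar y$ are neighbors.

Let $(x,\bar x)$ be the chosen pair. Among the pairs $(y,\bar y)$ in question, put in the first family those in which $y$ is a neighbor of $x$. No two of these points $y$ are neighbors of each other. So if two directions from this family have a positive scalar product, then the corresponding points $\bar y$ are neighbors. Since no three points are pairwise neighbors, the family is admissible. In each of the remaining pairs $\bar y$ is a neighbor of $\bar x$, and the same argument applies.
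\end{proof}

\begin{proof}[Proof of Theorem \ref{thaux}]
We may assume that $j\ge1$ and $\tau,\theta\le1$, since otherwise there are no pairs to count. In each part, let $\delta_1,\ldots,\delta_N$ be the directions of the pairs in question.

\textbf{Part 1.} Fix $i$ and order the other pairs so that $\ip{\delta_i}{\delta_k}\ge0$ for all $k$. This does not change the squares of the scalar products. By Observation \ref{obs}, the vectors $\delta_k$ with $k\ne i$ and $\ip{\delta_i}{\delta_k}>0$ form two admissible families. By (\ref{eqb}), each of them has at most $4j\tau^{-3/2}$ members. So (\ref{eqa}) gives
$$\sum_k\ip{\delta_i}{\delta_k}^2\le1+8j^{1/3}\tau^{-1/2}\le9j^{1/3}\tau^{-1/2}.$$
For the operator $W=\sum_i\delta_i\delta_i^T$ we now have
$$(\tau N)^2\le\bigl(\tr(\Pi W)\bigr)^2\le j\,\|W\|_F^2=j\sum_{i,k}\ip{\delta_i}{\delta_k}^2\le9Nj^{4/3}\tau^{-1/2},$$
which is the required bound.

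\textbf{Part 2.} Order the pairs so that $\ip{\delta_k}w\ge\theta$ for all $k$, and fix $i$. Again the vectors $\delta_k$ with $k\ne i$ and $\ip{\delta_i}{\delta_k}>0$ form two admissible families. By (\ref{eqb}) with $j=1$ and $\tau=\theta^2$, each of them has size $t\le4\theta^{-3}$. By the Cauchy--Schwarz inequality and (\ref{eqa}), the sum of $\ip{\delta_i}{\delta_k}$ over one family is at most $\bigl(t\,(16t)^{1/3}\bigr)^{1/2}\le4\theta^{-2}$. Hence
$$(\theta N)^2\le\Bigl|\sum_i\delta_i\Bigr|^2\le N(1+8\theta^{-2})\le9N\theta^{-2},$$
and so $N\le9\theta^{-4}$.
\end{proof}

\end{document}
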